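\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\bul}{{\bullet}}
\newcommand{\al}{{\alpha}}
\newcommand{\h}{{\hbar}}
\newcommand{\om}{{\omega}}
\newcommand{\Om}{{\Omega}}
\newcommand{\si}{{\sigma}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\La}{{\Lambda}}
\newcommand{\pa}{{\partial}}
\newcommand{\mE}{{\mathfrak E}}
\newcommand{\mD}{{\mathfrak D}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbC}{{\mathbb C}}

\newtheorem{pred}{Proposition}
\newtheorem{teo}{Theorem}
\date{}

\begin{document}

\begin{center}
{\Large\bf Hochschild Cohomology of\\[0.3cm]
Symplectic Star-Products\\[0.3cm]
without Fedosov Resolutions.}\\[1cm]
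\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Dolgushev's theorem that the local Hochschild
cohomology ring of a star-product on a symplectic manifold $M$ is the
De Rham cohomology ring $H^{\bul}_{DR}(M)((\h))$, and that its
Gerstenhaber bracket is zero. We also obtain the equivariant version of
this result at the level of cochains. The proof rests on a Hochschild
analogue of Cartan's formula for the Euler vector field. It uses neither
Fedosov's construction, nor a normal form for star-products, nor the
Hochschild-Kostant-Rosenberg theorem.
\end{abstract}

\section{Introduction}
The De Rham theorem can be proved in two steps. On a ball, Cartan's formula
shows that the Euler vector field acts on forms by an operator homotopic
to zero, and this operator is invertible modulo constants. Partitions of
unity then lead from balls to the whole manifold. We show that the same
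two steps apply directly to the Hochschild complex of any star-product
on a symplectic manifold.

In paper \cite{WX} A. Weinstein and P. Xu identified the cohomology of
this complex, as a vector space, with De Rham cohomology. In paper
\cite{D} V. Dolgushev proved that the identification respects products,
that it comes from equivariant quasi-isomorphisms of differential graded
(DG) algebras, and that the Gerstenhaber bracket vanishes on cohomology.
His proof avoids Kontsevich's formality theorem \cite{K}. It reduces the
problem to Fedosov star-products, resolves cochains by fiberwise cochains
of the Weyl algebra bundle, and compares the bar and Koszul resolutions of
the Weyl algebra. The extension to orbifolds \cite{PPTT} uses a twisted
form of the same resolution. For Hochschild homology in the complex
analytic setting, see \cite{KS}.

The argument closest to ours is also found in \cite{WX}. Theorem 3.1 there
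says that on a contractible manifold $\h$ annihilates the higher Hochschild
cohomology. Its proof, outlined in degree two, applies the
Hochschild-Kostant-Rosenberg (HKR) theorem to the leading term of a
cocycle, extracts a Poisson cocycle from the next order, identifies Poisson
cohomology with De Rham cohomology, and iterates. The authors also point out
that one can globalize by means of jets or \v{C}ech cochains.

We replace this local argument, including the HKR theorem, by one identity
(proposition \ref{Euler}), whose proof reduces to cochains of degrees
$0$ and $1$. We replace the Fedosov resolution by the tensor product,
over constants, of the sheaf of forms and the sheaf of cochains.
Multiplicativity, equivariance and the vanishing of the bracket can then be
read off from the definition. Apart from Gerstenhaber's basic
identities \cite{G}, we use only the Darboux theorem, the Poincar\'e lemma
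and elementary sheaf cohomology.

Both devices have classical sources. The operator $\si$ below is modelled on
the local homotopies of M. De Wilde and P. Lecomte \cite{DWL} for the
commutative algebra of smooth functions (see \cite{DESW} for global
homotopies), and it is a special case of a brace operation \cite{GV}.
Tensoring two resolutions is the usual way to treat products in sheaf
cohomology \cite[Chapter II]{Go}.

The paper is organized as follows. The second section contains the
statements (theorems \ref{ring} and \ref{zigzag}), and the third contains
the proofs. A few comments are collected in the concluding section. The
appendix fixes our signs for the standard operations on cochains.

Repeated indices are summed over. Manifolds are paracompact but need not be
compact. Functions and forms are complex valued.

\section{Local Hochschild cochains of a star-product.}
Let $M$ be a symplectic manifold with Poisson bracket $\{\,,\,\}$.
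A star-product on $M$ is an associative $\bbC((\h))$-bilinear product
$$
a\ast b=ab+\sum_{m\ge 1}\h^m S_m(a,b)
$$
on $\bbA=C^{\infty}(M)((\h))$, where the $S_m$ are bidifferential operators,
the function $1$ is the unit, and, for $a,b\in C^{\infty}(M)$,
$$
[a,b]_{\ast}:=a\ast b-b\ast a=\h\{a,b\} \mod \h^2\,.
$$

As in \cite{D}, a {\it local Hochschild $k$-cochain} is a polylinear map
from $\bbA^k$ to $\bbA$ given by a series
\begin{equation}
\label{cochain}
P=\sum_{m\ge m_0}\h^m P_m\,,
\end{equation}
in which every $P_m$ is locally a $k$-differential
operator.\footnote{Nothing changes if the bound $m_0$ is only required to
exist locally. Indeed, suppose that there is no global bound. Then there
are integers $m_i\to-\infty$ and distinct points $z_i$, without an accumulation
point, such that $P_{m_i}$ does not vanish at $z_i$. Prescribing the germs of
$f_1,\dots,f_k$ at these points, we can arrange that
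$P_{m_i}(f_1,\dots,f_k)\neq 0$ for all $i$. Hence $P$ does not take
values in $\bbA$.}
These cochains form a complex $C^{\bul}_{loc}(\bbA)$ with the differential
$\pa$, the cup-product $\cup$ and the Gerstenhaber bracket $[\,,\,]_G$
recalled in the appendix. Its cohomology is denoted by $HH^{\bul}_{loc}(\bbA)$.
The cohomology of $(\Om^{\bul}(M)((\h)),d)$ is $H^{\bul}_{DR}(M)((\h))$. This is
the space written as $H^{\bul}_{DR}(M)\otimes\bbC((\h))$ in \cite{D}.

We will prove the following two theorems.

\begin{teo}[Dolgushev, \cite{D}]
\label{ring}
For any star-product on a symplectic manifold $M$ there is an isomorphism
of graded $\bbC((\h))$-algebras
$$
(HH^{\bul}_{loc}(\bbA),\cup)\cong (H^{\bul}_{DR}(M)((\h)),\wedge)\,.
$$
The Gerstenhaber bracket on $HH^{\bul}_{loc}(\bbA)$ is zero.
\end{teo}

\begin{teo}[cf. \cite{D}]
\label{zigzag}
Every star-product algebra $\bbA$ on a symplectic manifold $M$ determines,
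without further choices, a DG associative algebra $K^{\bul}(\bbA)$ over
$\bbC((\h))$ and injective quasi-isomorphisms of DG algebras
$$
\mD\,:\,C^{\bul}_{loc}(\bbA)\hookrightarrow K^{\bul}(\bbA)\,,
\qquad
\mE\,:\,\Om^{\bul}(M)((\h))\hookrightarrow K^{\bul}(\bbA)\,.
$$
A diffeomorphism $g$ which carries $\bbA$ to a star-product algebra $\bbA'$
induces, functorially in $g$, a commutative diagram
\begin{equation}
\label{diagram}
\begin{array}{ccccc}
C^{\bul}_{loc}(\bbA)&\stackrel{\mD}{\longrightarrow}&K^{\bul}(\bbA)&
\stackrel{\mE}{\longleftarrow}&\Om^{\bul}(M)((\h))\\[0.2cm]
\downarrow{\scriptstyle g_{\ast}}&&\downarrow{\scriptstyle g_{\ast}}&&
\downarrow{\scriptstyle g_{\ast}}\\[0.2cm]
C^{\bul}_{loc}(\bbA')&\stackrel{\mD}{\longrightarrow}&K^{\bul}(\bbA')&
\stackrel{\mE}{\longleftarrow}&\Om^{\bul}(M)((\h))\,.
\end{array}
\end{equation}
\end{teo}

{\bf Remark.} In \cite{D} the second theorem is stated for the algebra
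$\bbA_{\nabla,\Om_F}$ attached to Fedosov data $(M,\nabla,\Om_F)$.
That statement is the special case $\bbA=\bbA_{\nabla,\Om_F}$,
$\bbA'=\bbA_{g_{\ast}\nabla,\,g_{\ast}\Om_F}$ of theorem \ref{zigzag}.

\section{The sheaf of local Hochschild cochains}
Let $R=\bbC[[\h]]$. For an open set $U\subset M$ let $\cC(U)$ be the complex
of cochains (\ref{cochain}) on $U$ without negative powers of $\h$, and let
$\Om_{\h}(U)=\Om^{\bul}(U)[[\h]]$. Then $\cC$ and $\Om_{\h}$ are sheaves
of DG algebras over $R$. Each contains the constant sheaf $R$ as a subcomplex
in degree zero. We invert $\h$ only after taking global sections:
\begin{equation}
\label{invert}
\cC(M)[\h^{-1}]=C^{\bul}_{loc}(\bbA)\,,\qquad
\Om_{\h}(M)[\h^{-1}]=\Om^{\bul}(M)((\h))\,.
\end{equation}

\subsection{Cartan's formula for the Euler vector field}
Let $U$ be a ball, centered at the origin, in Darboux coordinates $x^j$.
Thus the matrix $\om^{ij}=\{x^i,x^j\}$ and its inverse $\om_{ij}$ are constant.
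Put
$$
D_j=\frac{\pa}{\pa x^j}\,,\qquad E=x^jD_j\,,\qquad y_j=x^i\om_{ij}\,,
$$
so that
\begin{equation}
\label{y}
\{f,y_j\}=D_jf\,,\qquad y_j\{x^j,f\}=Ef\,.
\end{equation}

For cochains $P,Q$ on $U$, possibly with poles in $\h$, we write $P\equiv Q$
if $P-Q\in\h\,\cC(U)$. A {\it monomial} is a cochain
\begin{equation}
\label{monomial}
u\cup D^{\al_1}\cup\dots\cup D^{\al_k}\,,\qquad u\in C^{\infty}(U)\,,
\end{equation}
where $\al_1,\dots,\al_k$ are multi-indices. We call $u$ its coefficient
and $|\al|=|\al_1|+\dots+|\al_k|$ its order. Modulo $\h$ this cochain is the
operator $u\,D^{\al_1}f_1\cdots D^{\al_k}f_k$. Hence, modulo $\h$, every element of
$\cC^k(U)$ is a locally finite sum of monomials with uniquely
determined coefficients.

We define local $R$-linear operators of degree $-1$ by
\begin{align*}
(\iota^jP)(f_1,\dots,f_{k-1})&=\sum_{0\le r<k}(-1)^r
P(f_1,\dots,f_r,x^j,f_{r+1},\dots)\,,\\
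(\si P)(f_1,\dots,f_{k-1})&=\sum_{1\le l\le r<k}(-1)^r
P(f_1,\dots,D_jf_l,\dots,f_r,x^j,f_{r+1},\dots)\,,
\end{align*}
where empty sums are zero. The role of contraction with the Euler
vector field is played by
\begin{equation}
\label{h}
hP=\frac1{\h}\,y_j\cup\iota^jP+\si P\,.
\end{equation}

To compute with $h$ we use the natural action of a $1$-cochain $X$,
$$
[X,P]_G(f_1,\dots,f_k)=X\big(P(f_1,\dots,f_k)\big)
-\sum_{l=1}^k P(f_1,\dots,Xf_l,\dots,f_k)\,.
$$
Let $T_j$ denote the action of $D_j$, and let $\La^j$ denote the action of
$-\pa x^j=[x^j,\,\cdot\,]_{\ast}$. Note that $\iota^j=-[x^j,\,\cdot\,]_G$,
that $\pa x^j\equiv 0$, and that $\pa D_j\equiv 0$ because $D_j$ is a derivation
of the pointwise product. The Leibniz rule (\ref{Leib-G}), with first argument
$x^j$ or $D_j$, therefore gives
\begin{equation}
\label{standard}
\pa\iota^j+\iota^j\pa=\La^j\equiv 0\,,\qquad \pa T_j-T_j\pa\equiv 0
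\qquad\mbox{on }\cC(U)\,.
\end{equation}

\begin{pred}
\label{Euler}
The operator $L=\pa h+h\pa$ preserves $\cC(U)$. Modulo $\h$, it acts on a
monomial (\ref{monomial}) by replacing $u$ with $(E+|\al|)u$.
\end{pred}
{\bf Proof.} By (\ref{Leib-cup}) and (\ref{standard}),
\begin{equation}
\label{L}
LP=\frac1{\h}\,\pa y_j\cup\iota^jP+\frac1{\h}\,y_j\cup\La^jP
+(\pa\si+\si\pa)P\,.
\end{equation}
Here $\h^{-1}\pa y_j\equiv D_j$ by (\ref{y}), and $\La^j\equiv 0$.
So $L$ preserves $\cC(U)$.

Next we show that $L$ is a derivation of the cup-product modulo $\h$.
Let $P\in\cC^p(U)$ and $Q\in\cC(U)$. Sorting terms according to
which of $P$ and $Q$ receives the arguments $x^j$ and $D_jf_l$, we find
\begin{align*}
\iota^j(P\cup Q)&=\iota^jP\cup Q+(-1)^pP\cup\iota^jQ\,,\\
\si(P\cup Q)&=\si P\cup Q+(-1)^pP\cup\si Q
+(-1)^p(P\circ D_j)\cup\iota^jQ\,,
\end{align*}
where $P\circ D_j=\sum_l P(\dots,D_jf_l,\dots)$. Consequently
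\begin{equation}
\label{defect}
\begin{split}
&h(P\cup Q)-hP\cup Q-(-1)^pP\cup hQ\\
&\qquad=(-1)^p\Big(\frac1{\h}(y_j\cup P-P\cup y_j)+P\circ D_j\Big)
\cup\iota^jQ\\
&\qquad\equiv-(-1)^p\,T_jP\cup\iota^jQ\,,
\end{split}
\end{equation}
because $\h^{-1}[y_j,\,\cdot\,]_{\ast}\equiv-D_j$. Apply $\pa$ to this
congruence. Add the same congruence for the pair $(\pa P,Q)$, and
$(-1)^p$ times the one for $(P,\pa Q)$. The terms $hP\cup\pa Q$ and
$\pa P\cup hQ$ cancel, and we obtain
\begin{multline*}
L(P\cup Q)-LP\cup Q-P\cup LQ\\
\equiv(-1)^p(T_j\pa-\pa T_j)P\cup\iota^jQ-T_jP\cup\La^jQ\equiv 0
\end{multline*}
by (\ref{standard}).

It remains to evaluate $L$ on the factors of a monomial.
For a function $u$, equations (\ref{L}) and (\ref{y}) give
$$
Lu=\frac1{\h}\,y_j\ast[x^j,u]_{\ast}\equiv y_j\{x^j,u\}=Eu\,.
$$
For the $1$-cochain $P=D^{\al}$ we have $\si P=0$. We also have
$\h^{-1}\La^jP\equiv 0$, since $P$ commutes with the constant vector field
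$\{x^j,\,\cdot\,\}$. Thus
\begin{align*}
(LP)(f)&\equiv (D_jf)\,P(x^j)-(\pa P)(D_jf,x^j)\\
&\equiv P(x^jD_jf)-x^jP(D_jf)=|\al|\,P(f)\,.\qquad\Box
\end{align*}

The local vanishing statement (compare \cite[theorem 3.1]{WX}) now follows
in the same way as the Poincar\'e lemma.

\begin{pred}
\label{Poincare}
Let $\cG$ be either $\cC$ or $\Om_{\h}$. On every stalk $\cG_z/R$,
multiplication by $\h$ is $R$-linearly homotopic to zero.
\end{pred}
{\bf Proof.} For $\Om_{\h}$ the usual radial homotopy, applied to each
coefficient of a power series, contracts the whole complex $\cG_z/R$.

For $\cC$ take a ball $U$ as above with center $z$. To handle monomials of
order zero, put
$$
(\ve P)(f_1,\dots,f_{k-1})=P(1,\dots,1)\,f_1\cdots f_{k-1}
$$
for $k\ge 1$, and put $\ve=0$ on $\cC^0$. If $k\ge 1$, then modulo $\h$ the cochains
$\pa\ve P$ and $\ve\pa P$ equal $P(1,\dots,1)f_1\cdots f_k$ multiplied by
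$\sum_{i=0}^{k}(-1)^i$ and by $\sum_{i=0}^{k+1}(-1)^i$, respectively.
These two numbers add up to $1$. So in positive degrees $\pa\ve+\ve\pa$
is, modulo $\h$, the projection onto monomials of order zero.

The operator
$$
N=\pa(h+\ve)+(h+\ve)\pa
$$
commutes with $\pa$ and kills $R$, so it acts on the complex $\cC(U)/R$.
By proposition \ref{Euler} it acts modulo $\h$ on the coefficient of a
monomial as $E+m$, where $m=\max(|\al|,1)$ for $k\ge 1$ and $m=0$ for $k=0$.
Since $\frac{d}{dt}\big(t^mu(tx)\big)=t^{m-1}\big((E+m)u\big)(tx)$, the formula
$$
u\mapsto\int_0^1t^{m-1}u(tx)\,dt
$$
inverts $E+m$ on $C^{\infty}(U)$ if $m\ge 1$, and on
$C^{\infty}(U)/\bbC\cong\{u\,|\,u(0)=0\}$ if $m=0$. It preserves local
finiteness of sums of monomials, because it preserves vanishing on any
smaller concentric ball.

Thus $N$ is invertible on $\cC(U)/R$ modulo $\h$. As $\cC(U)/R$ consists in
each degree of all formal power series with coefficients in a vector space,
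$N$ itself is invertible. The operator $\chi=N^{-1}\h(h+\ve)$ on
$\cC(U)/R$ then satisfies
$$
\pa\chi+\chi\pa=\h\,.
$$
The operators $h$, $\ve$ and $N$ commute with restriction to smaller concentric
balls. Hence so does $\chi$, and it passes to the stalk. $\Box$

\subsection{Tensor product of forms and cochains.}
Consider the tensor product of sheaves of DG algebras
$$
\cK=\Om_{\h}\otimes_R\cC\,.
$$
This is the sheaf associated to $U\mapsto\Om_{\h}(U)\otimes_R\cC(U)$.
No completion is involved, and the stalks of $\cK$ are the tensor products of the
stalks. Its differential and product are
\begin{gather*}
\xi\otimes P\mapsto d\xi\otimes P+(-1)^{|\xi|}\xi\otimes\pa P\,,\\
(\xi\otimes P)(\eta\otimes Q)=(-1)^{|P||\eta|}(\xi\wedge\eta)\otimes(P\cup Q)\,,
\end{gather*}
where $|\cdot|$ denotes the degree. We have morphisms of sheaves of DG algebras
\begin{equation}
\label{maps}
\mD\,:\,\cC\to\cK\,,\quad P\mapsto 1\otimes P\,,\qquad\quad
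\mE\,:\,\Om_{\h}\to\cK\,,\quad \xi\mapsto\xi\otimes 1\,.
\end{equation}

We need two facts from sheaf theory \cite[Chapter II]{Go}. A short exact
sequence of sheaves gives a long exact sequence in cohomology. A sheaf of modules over
the smooth functions on $M$ is acyclic, that is, its groups $H^p(M,\,\cdot\,)$
vanish for $p\ge 1$.

\begin{pred}
\label{global}
Let $\cF$ be either $\cC$ or $\Om_{\h}$. The map $\cF(M)\to\cK(M)$ given by
(\ref{maps}) is injective, and $\h^{k+1}$ annihilates the $k$-th cohomology
of the complex $\cK(M)/\cF(M)$.
\end{pred}
{\bf Proof.} Let $\cG$ be the other factor of $\cK$. Evaluation of functions
at $z$ splits the inclusion of graded $R$-modules $R\subset\cG_z$. Hence
$\cF\to\cK$ is injective, and its cokernel $\cQ$ has stalks
$$
\cQ_z\cong\cF_z\otimes_R(\cG_z/R)\,.
$$
Tensoring the homotopy of proposition \ref{Poincare} with the identity of
$\cF_z$, we see that $\h$ is homotopic to zero on $\cQ_z$. So the sheaves
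$\cZ^q$ and $\cB^q$ of cocycles and coboundaries of $\cQ$ satisfy
\begin{equation}
\label{ZB}
\h\,\cZ^q\subset\cB^q\,.
\end{equation}

The sheaves $\cF^q$ and $\cK^q$ are modules over smooth functions, which act on
$\cF^q$ by pointwise multiplication and on $\cK^q$ through the factor $\Om_{\h}$.
They are therefore acyclic. By the long exact sequence, $\cQ^q$ is acyclic as well
and $\cQ(M)=\cK(M)/\cF(M)$.

The exact sequence $0\to\cZ^{q-1}\to\cQ^{q-1}\to\cB^q\to 0$ now gives
$$
H^p(M,\cB^q)\cong H^{p+1}(M,\cZ^{q-1})\,,\qquad p\ge 1\,.
$$
By (\ref{ZB}), multiplication by $\h$ on $H^p(M,\cZ^q)$ factors through this group.
Induction on $q$, starting from $\cZ^{-1}=0$, shows that $\h^{q+1}$ annihilates
$H^p(M,\cZ^q)$ for all $p\ge 1$. Finally, if $c\in\cZ^k(M)$, then
$\h c\in\cB^k(M)$. The obstruction to lifting $\h c$ to $\cQ^{k-1}(M)$ lies in
$H^1(M,\cZ^{k-1})$, which is annihilated by $\h^k$. Thus $\h^{k+1}c$ is a
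coboundary in $\cQ(M)$. $\Box$

~\\
{\bf Proofs of theorems \ref{ring} and \ref{zigzag}.}
Set
$$
K^{\bul}(\bbA)=\cK(M)[\h^{-1}]\,.
$$
Inverting $\h$ is an exact functor. By (\ref{invert}) and proposition
\ref{global}, the maps (\ref{maps}) therefore induce injective quasi-isomorphisms
of DG algebras $\mD$ and $\mE$ as required. A diffeomorphism acts by
$g_{\ast}(\xi\otimes P)=g_{\ast}\xi\otimes g_{\ast}P$. This action is functorial, and
diagram (\ref{diagram}) commutes because $g_{\ast}1=1$. This proves theorem
\ref{zigzag} and the first assertion of theorem \ref{ring}.

Since $\Om_{\h}$ is graded commutative, the formula
$$
[\xi\otimes P,\eta\otimes Q]=(-1)^{(|P|-1)|\eta|}
(\xi\wedge\eta)\otimes[P,Q]_G
$$
makes $K^{\bul}(\bbA)$, with degrees lowered by one, a DG Lie algebra. The map
$\mD$ preserves brackets. The bracket is zero on the image of $\mE$, because
$[1,1]_G=0$, and every cohomology class of $K^{\bul}(\bbA)$ has a representative in
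this image. Hence the bracket vanishes on the cohomology of $K^{\bul}(\bbA)$,
and so on $HH^{\bul}_{loc}(\bbA)$. $\Box$

\section{Concluding remarks}
First, the argument uses only associativity, the unit, and the first order term
of the commutator. The higher terms of the star-product are absorbed in the inverse of
$N$. This is why we never have to compare $\ast$ with a Fedosov product or, even
locally, with the Moyal product. Non-degeneracy of the Poisson bracket enters
only through the choice of the functions $x^j$ and $y_j$.

Second, the construction is also natural for equivalences of star-products.
An equivalence $V=\mathrm{id}+\h V_1+\dots$, with differential operators $V_m$, acts on the
sheaves of cochains by conjugation and fixes the unit. It therefore gives a
commutative diagram like (\ref{diagram}) in which the right vertical arrow is the
identity. This is a cochain level form of the invariance observed in \cite{WX}.

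Finally, it matters that $\h$ is inverted last. The presheaf
$U\mapsto C^{\infty}(U)((\h))$ is not a sheaf, since gluing may produce poles of
unbounded order. Proposition \ref{Poincare} loses just one power of $\h$
at every point, and this uniform bound is what lets the proof cover non-compact
manifolds.

\section*{Appendix. Operations on Hochschild cochains.}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
Let $P$ and $Q$ be cochains of degrees $p$ and $q$. A cochain of degree zero
is an element of the algebra. The Hochschild differential is
\begin{align*}
(\pa P)(f_1,\dots,f_{p+1})={}&f_1\ast P(f_2,\dots,f_{p+1})\\
&+\sum_{i=1}^p(-1)^iP(f_1,\dots,f_i\ast f_{i+1},\dots,f_{p+1})\\
&+(-1)^{p+1}P(f_1,\dots,f_p)\ast f_{p+1}\,,
\end{align*}
and the cup-product is
$$
(P\cup Q)(f_1,\dots,f_{p+q})=P(f_1,\dots,f_p)\ast Q(f_{p+1},\dots,f_{p+q})\,.
$$
Let $P\circ Q$ be the cochain whose value on $f_1,\dots,f_{p+q-1}$ is
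$$
\sum_{r=0}^{p-1}(-1)^{r(q-1)}
P\big(f_1,\dots,f_r,Q(f_{r+1},\dots,f_{r+q}),f_{r+q+1},\dots\big)\,.
$$
The Gerstenhaber bracket is
$$
[P,Q]_G=(-1)^{(p-1)(q-1)}P\circ Q-Q\circ P\,.
$$
It differs from the bracket of \cite{D} by the factor $(-1)^{(p-1)(q-1)}$.
This does not affect its vanishing on cohomology, and it gives $\pa=[\ast,\,\cdot\,]_G$.

For any associative algebra \cite{G}, the cup-product is associative,
$[\,,\,]_G$ is a graded Lie bracket once degrees are lowered by one, and
\begin{align}
\label{Leib-cup}
\pa(P\cup Q)&=\pa P\cup Q+(-1)^pP\cup\pa Q\,,\\
\label{Leib-G}
\pa[P,Q]_G&=[\pa P,Q]_G+(-1)^{p-1}[P,\pa Q]_G\,.
\end{align}
All these operations preserve local cochains and commute with restriction
to open subsets.

\begin{thebibliography}{99}

\bibitem{DWL} M. De Wilde and P.B.A. Lecomte, An homotopy formula for the
Hochschild cohomology, Compositio Math. {\bf 96} (1995) 99--109.

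\bibitem{DESW} M. Dippell, C. Esposito, J. Schnitzer and S. Waldmann,
Global homotopies for differential Hochschild cohomologies, arXiv:2410.15903.

\bibitem{D} V.A. Dolgushev, Hochschild cohomology versus De Rham cohomology
without formality theorems, arXiv:math/0405177.

\bibitem{G} M. Gerstenhaber, The cohomology structure of an associative ring,
Ann. of Math. {\bf 78} (1963) 267--288.

\bibitem{GV} M. Gerstenhaber and A.A. Voronov, Homotopy $G$-algebras and moduli
space operad, Internat. Math. Res. Notices (1995) 141--153.

\bibitem{Go} R. Godement, {\it Topologie alg\'ebrique et th\'eorie des
faisceaux}, Hermann, Paris, 1958.

\bibitem{KS} M. Kashiwara and P. Schapira, {\it Deformation quantization
modules}, Ast\'erisque {\bf 345} (2012); arXiv:1003.3304.

\bibitem{K} M. Kontsevich, Deformation quantization of Poisson manifolds,
Lett. Math. Phys. {\bf 66} (2003) 157--216.

\bibitem{PPTT} M.J. Pflaum, H.B. Posthuma, X. Tang and H.-H. Tseng, Orbifold cup
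products and ring structures on Hochschild cohomologies, arXiv:0706.0027.

\bibitem{WX} A. Weinstein and P. Xu, Hochschild cohomology and characteristic
classes for star-products, arXiv:q-alg/9709043.

\end{thebibliography}

\end{document}
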